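\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{The Number of Dispersion Parameters Needed for Valid\\ Likelihood Inference in Generalized Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Overdispersion is often handled by adding parameters to a generalized linear model and then using the standard errors or the posterior of the enlarged likelihood. We ask when such a likelihood can match the guarantee of the sandwich estimator, namely valid large-sample intervals for a regression coefficient whenever the mean is correctly specified. We find the exact minimum number of added parameters, over all smooth parametric likelihoods. For proportions and counts it equals the number of distinct covariate patterns. Hence no finite-dimensional model suffices with a continuous covariate, and no parametric family of Poisson mixtures suffices for any design. A bounded number of parameters is possible only if the working distribution is Normal and the squared derivative of the inverse link is a polynomial. For linear regression with $d$ coefficients and a general design, the minimum is $d(d+1)/2$, and the random coefficient model attains it. That model's own standard errors are never smaller than the sandwich standard errors, and equal them at every interior fit. Under a generic uniqueness condition, its ordinary posterior has at least nominal limiting coverage, whatever the heteroskedasticity or within-cluster dependence.
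\end{abstract}

\section{Introduction}
\label{sec:intro}

An analysis of counts or proportions by a generalized linear model (GLM) usually has to contend with overdispersion, which makes the reported standard errors too small. There are two common remedies. The first keeps only the regression for the mean and estimates the sampling variance by a sandwich formula \citep{White1982,LiangZeger1986}. The second enlarges the likelihood with dispersion parameters, and so retains likelihood ratios, posteriors and predictive distributions. The Mixture Link model of \citet{Raim2016} is of the second kind. It ties the mean of a finite mixture to one regression function and treats the heterogeneity as a nuisance. Its authors cite the full likelihood as an advantage over quasi-likelihood, and leave the large-sample behavior open. For any model of this kind, the basic question is whether its intervals can be trusted when the heterogeneity has a form that the model did not anticipate.

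This paper answers that question for all smooth parametric models at once. Call a likelihood \emph{valid} if its own interval for a regression coefficient has at least nominal limiting coverage under every nearby distribution with the correct mean. Suppose that the regression has $d$ coefficients and inverse link $G$, and that the covariates take $N$ distinct values. Theorem~\ref{thm:main} gives the least number of dispersion parameters in a valid likelihood:
\begin{center}
\begin{tabular}{ll}
Outcome and link & Minimum \\ \hline
Proportions or counts, any link & $N$ \\
Real-valued, $(G')^2$ not a polynomial & $N$ \\
Real-valued, $(G')^2$ a polynomial & an explicit rank, bounded in $N$ \\
Real-valued, identity link, design in general position & $\min\{N,\, d(d+1)/2\}$ \\ \hline
\end{tabular}
\end{center}
In logistic or log-linear regression, then, no choice of mixture, random effect or dispersion regression saves even one parameter relative to a separate dispersion at each covariate value. In linear regression, a model of fixed size gives valid intervals without having to approximate the true variance function. Theorem~\ref{thm:lmm} extends this positive result to arbitrary bounded covariates, clustered data and Bayesian inference.

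Many likelihoods have been proposed for extra variation, among them the Beta-Binomial, the negative Binomial, the multiplicative Binomial \citep{Altham1978}, the Random-Clumped Binomial \citep{MorelNagaraj1993} and exponentially tilted mixtures \citep{Lindsay1986}. The closest general result is that of \citet{GMT1984}. They showed that a working likelihood estimates the mean consistently under every distribution exactly when it is a linear exponential family. That result concerns point estimation, as does the recent analysis of misspecified nuisance components by \citet{BatteyReid2024}. Model-based intervals generally have the wrong width under misspecification \citep{White1982,KleijnVaart2012}. One response is to depart from the likelihood, through quasi-likelihood \citep{Wedderburn1974,Agnoletto2023}, a sandwich-corrected posterior \citep{Muller2013} or a modified loss \citep{Frazier2023}. Another is to use a saturated or infinite-dimensional model \citep{RathouzGao2009,Szpiro2010,Norets2015,Walker2024}. \citet{Frazier2023} express the view that reliable modeling of heteroskedasticity requires nonparametric methods, while \citet{KingRoberts2015} advise enlarging a parametric model until its standard errors agree with the robust ones. Our results say exactly when one parametric model can secure that agreement for all distributions. We know of no earlier lower bound of this kind. Our positive result is related to the observation of \citet{Chesher1984} that the score test for random coefficients is the information matrix test.

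Section~\ref{sec:form} defines validity and states the main theorem, and Section~\ref{sec:structure} proves the lower bound. Sections~\ref{sec:prob}, \ref{sec:pos} and~\ref{sec:real} treat probability-valued, positive and real-valued means, and construct models that attain the bound. Section~\ref{sec:concl} concludes. The large-sample argument for the random coefficient model is in the Appendix.

\section{Formulation}
\label{sec:form}

The covariate takes nonzero values $x_1,\dots,x_N$ which span $\R^d$, no two of them proportional. We assume that the design cannot be split into two nonempty groups whose spans meet only at $0$. This holds if the design contains $d+1$ vectors in general position. It also holds for main-effects models in two-level factorials with at least two factors, and for the one-sample problem $N=d=1$.

At $x_i$ the outcome has a $\sigma$-finite dominating measure $\nu_i$ on $\R$. Its support has at least three points, and the interior of the convex hull of the support is an interval $\mathcal M$ which does not depend on $i$. Binomial outcomes are recorded as proportions out of $m_i\ge2$ trials. The inverse link $G$ is a real-analytic map of $\R$ onto $\mathcal M$ with $g=G'>0$. The logit, probit, complementary log-log, log and identity links are all covered.

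A \emph{model} is a family of positive densities $f_i(y\mid\omega)$ with respect to $\nu_i$, indexed by $\omega=(\beta,\eta)$ in an open set $\Omega\subset\R^{d+k}$, with means
\[
\mu_i=G(x_i^T\beta).
\]
The $k$ entries of $\eta$ are the dispersion parameters, and they may enter in any way. Write $\E_i$ and $V_i$ for expectation and variance under $f_i(\cdot\mid\omega)$. Let $S=\nabla_\omega\log f_i$, with blocks $S_\beta$ and $S_\eta$. The model is \emph{regular} if two conditions hold.
\begin{itemize}
\item[(R1)] The function $\log f_i$ is smooth in $\omega$. For each compact $K\subset\Omega$, multi-index $\alpha\neq0$ and integer $j\ge0$,
\[
\int(1+y^2)\,\sup_K|\partial^\alpha\log f_i|^j\,\sup_K f_i\;d\nu_i<\infty .
\]
\item[(R2)] At each $\omega$, if $e^TS=0$ almost everywhere for every $i$, then $e=0$.
\end{itemize}
Condition (R1) permits differentiation under the integral, and holds for every smooth model with finitely many outcomes. By (R2), the Fisher information $I_q=\sum_iq_i\E_i[SS^T]$ is nonsingular for all positive weights $q$.

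We test a model only against small departures which preserve the mean. Fix $\omega$, a positive probability vector $q$, and bounded functions $a_i$ with
\begin{equation}
\label{eq:a}
\E_i[a_i(Y)]=\E_i[Ya_i(Y)]=0 .
\end{equation}
Under $P_\varepsilon$, the covariate equals $x_i$ with probability $q_i$, and $Y$ then has density $f_i(y\mid\omega)\{1+\varepsilon a_i(y)\}$. For small $|\varepsilon|$, the implicit function theorem gives a unique zero $\omega(\varepsilon)=(\beta(\varepsilon),\eta(\varepsilon))$ of the expected score near $\omega$, and it is smooth in $\varepsilon$. Let $H=-\E\nabla^2\log f$ and $B=\E[SS^T]$, both computed under $P_\varepsilon$ at $\omega(\varepsilon)$. In independent sampling from $P_\varepsilon$, there are local maximizers $\hat\omega_n$ of the likelihood for which $\sqrt n(\hat\omega_n-\omega(\varepsilon))$ converges to $\mathrm N(0,H^{-1}BH^{-1})$ \citep[Theorems 5.41 and 5.42]{Vaart1998}. The model itself reports the variance $H^{-1}$.

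Fix a nonzero $c\in\R^d$ and put $\bar c=(c,0)$. The model-based Wald interval for $c^T\beta$ has at least nominal limiting coverage if and only if
\begin{equation}
\label{eq:valid}
c^T\beta(\varepsilon)=c^T\beta
\qquad\text{and}\qquad
\bar c^TH^{-1}BH^{-1}\bar c\le\bar c^TH^{-1}\bar c .
\end{equation}
Likelihood ratio and credible intervals have the same limiting coverage under the usual global conditions \citep{KleijnVaart2012}.

\begin{definition}
A regular model is \emph{valid} for $c^T\beta$ if, for every $\omega$, $q$ and $(a_i)$, condition \eqref{eq:valid} holds for all sufficiently small $|\varepsilon|$.
\end{definition}

This is a weak requirement. It concerns one coefficient, allows conservative intervals, and ignores distributions far from the model. Define the linear space
\[
\W=\spn\Big\{\big((v^Tx_i)^2\,g(x_i^T\beta)^2\big)_{i=1}^N: v,\beta\in\R^d\Big\}\subset\R^N .
\]
By analyticity, $\W$ is unchanged if $\beta$ is confined to a nonempty open set. Let $\W_\N$ be its projection on a set of coordinates $\N$.

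\begin{theorem}
\label{thm:main}
\begin{itemize}
\item[(a)] Suppose a regular model is valid for $c^T\beta$. Fix $\omega_0\in\Omega$, and let $\N$ be the set of $i$ for which $f_i(\cdot\mid\omega_0)$ is a Normal distribution. Then
\begin{equation}
\label{eq:bound}
k\ \ge\ N-|\N|+\dim\W_\N .
\end{equation}
Moreover, for each $i$ there is a $\tau>0$ with $\int e^{\tau y^2}f_i(y\mid\omega_0)\,d\nu_i<\infty$.
\item[(b)] If no $\nu_i$ is equivalent to Lebesgue measure, the least $k$ among valid regular models is $N$. If every $\nu_i$ is Lebesgue measure, it is $\dim\W$.
\item[(c)] In both cases the minimum is attained by a model which is exactly calibrated far from the model as well. For every distribution with the correct mean and with positive conditional densities of finite variance, its expected log-likelihood has a maximizer. Every maximizer has the true $\beta$ and satisfies $H_{\beta\eta}=0$ and $B_{\beta\beta}=H_{\beta\beta}$.
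\end{itemize}
\end{theorem}

Terms free of $\omega$ are omitted from the log-likelihood in (c). If $g^2$ is not a polynomial, Lemma~\ref{lem:ridge} below shows that $\W=\R^N$. If $g^2$ is a polynomial, $\dim\W$ is at most the dimension of the polynomials on $\R^d$ of degree at most $\deg(g^2)+2$. For the identity link, $\dim\W$ is the dimension of $\spn\{x_ix_i^T\}$.

\begin{corollary}
\label{cor:cont}
Let $d\ge2$ and let the covariate range over $\{1\}\times\mathcal X$, where $\mathcal X\subset\R^{d-1}$ is open. Consider a model with $k<\infty$ which satisfies (R1) at each covariate value and (R2) over the whole range. Suppose it is valid for $c^T\beta$ on every finite design as above, on any open set of parameters where it is regular. Then $g^2$ is a polynomial, and at each $\omega_0$ the model is Normal at all but at most $k$ covariate values.
\end{corollary}

\begin{proof}
Finitely many covariate values suffice for (R2) at $\omega_0$, and hence near $\omega_0$. Add $d+1$ values in general position and any further values, and apply \eqref{eq:bound}.
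\end{proof}

\begin{remark}
\label{rem:redundant}
The theorem applies to every open subset of $\Omega$. A model with too few parameters therefore fails arbitrarily close to each of its members. Redundant parameters do not help. On the dense open set where $I_q$ has locally constant rank, its null directions are integrable and leave $\beta$ fixed. Dividing them out gives a regular model with smaller $k$.
\end{remark}

\section{The Structure of Valid Likelihoods}
\label{sec:structure}

The proof of Theorem~\ref{thm:main}(a) has three stages. Consistency forces $\beta$ to act by exponential tilting. Valid standard errors then force the model to contain tilts by $e^{\tau y^2}$. Finally, we show that these tilts can share parameters across covariate values only in the Normal case.

Write $\phi\simeq\psi$ when $\phi-\psi$ is almost everywhere affine in $y$. Because the support has three points, $y^2\not\simeq0$. We use the perturbations only through the following fact:
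\begin{equation}
\label{eq:F}
\text{if $\phi$ is integrable and $\E_i[a_i\phi]=0$ for all bounded $a_i$ satisfying \eqref{eq:a}, then $\phi\simeq0$.}
\end{equation}
Indeed, a linear functional which vanishes on the common kernel of two others is a combination of them. We also note that an identity between continuous functions of $\omega$, holding almost everywhere for each $\omega$, holds for all $\omega$ outside a single null set. Such identities can be differentiated and integrated in $\omega$.

\begin{lemma}
\label{lem:design}
Let $\kappa_i>0$ and $H_q=\sum_iq_i\kappa_ix_ix_i^T$. The set $\{H_q^{-1}c:q\in(0,\infty)^N\}$ has nonempty interior.
\end{lemma}

\begin{proof}
Put $v(q)=H_q^{-1}c$, so that $\partial v/\partial q_l=-\kappa_l(x_l^Tv)H_q^{-1}x_l$. Let $L$ be the set of $l$ for which the rational function $x_l^Tv(q)$ is not identically zero. It is nonempty, and we can choose $q$ at which none of these functions vanishes. For $i\notin L$ and $l\in L$, differentiating $x_i^Tv\equiv0$ in $q_l$ gives $x_i^TH_q^{-1}x_l=0$. The spans of the two groups therefore meet only at $0$, so $L=\{1,\dots,N\}$. The Jacobian of $v$ then has rank $d$ at $q$.
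\end{proof}

The next lemma is a version of the theorem of \citet{GMT1984}. Here the dispersion parameters are estimated jointly, and consistency is assumed for only one coefficient.

\begin{lemma}[Linear tilts]
\label{lem:tilt}
Suppose the model is valid. Near $\omega_0=(\beta_0,\eta_0)$, a smooth change of coordinates which leaves $\beta$ unchanged gives
\begin{equation}
\label{eq:tilt}
S_\beta=x_i\,r_i\,(y-\mu_i),\qquad r_i=g(x_i^T\beta)/V_i .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the expected score equation gives $\omega'(0)=I_q^{-1}\sum_iq_i\E_i[a_iS]$. By the first part of \eqref{eq:valid} and by \eqref{eq:F}, the vector $\xi_q=I_q^{-1}\bar c$ belongs to the space
\[
\mathcal T=\{\xi\in\R^{d+k}:\xi^TS\simeq0\text{ for every }i\}.
\]
Let $\xi\in\mathcal T$ have $\beta$-component $v$. Since $\E_iS=0$ and $\E_i[YS]=(g(x_i^T\beta)x_i,0)$, we obtain
\begin{equation}
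\label{eq:xi}
\xi^TS=(v^Tx_i)\,r_i\,(y-\mu_i),\qquad I_q\xi=(H_qv,0),\qquad H_q=\sum_iq_ir_i^2V_i\,x_ix_i^T .
\end{equation}
Thus $\xi\mapsto v$ is injective on $\mathcal T$, and it sends $\xi_q$ to $H_q^{-1}c$. By Lemma~\ref{lem:design} it is onto $\R^d$.

Let $T_j(\omega)$ be the element of $\mathcal T$ whose $\beta$-component is the unit vector $e_j$. It equals $I_q^{-1}(H_qe_j,0)$, so it is a smooth vector field. The derivative of $\log f_i$ along $T_j$ is affine in $y$, and hence so is its derivative along the bracket $[T_j,T_l]$. That bracket lies in $\mathcal T$ and has $\beta$-component zero, so it vanishes. The flows of the commuting fields $T_j$, started from the slice $\beta=\beta_0$, give coordinates in which $T_j=\partial/\partial\beta_j$. Now \eqref{eq:xi} gives \eqref{eq:tilt}.
\end{proof}

Regularity and \eqref{eq:valid} are invariant under this change of coordinates. We use the new coordinates from now on, on a product neighborhood of $\omega_0$. By \eqref{eq:tilt}, $f_i(\cdot\mid\beta,\eta)$ is the exponential tilt of $f_i(\cdot\mid\beta_0,\eta)$ with mean $\mu_i$.

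Consider any model satisfying \eqref{eq:tilt}, and any distribution with the correct mean and conditional variances $\sigma_i^2$. At the true $\beta$ and any $\eta$, the score $S_\beta$ has mean zero, and
\begin{equation}
\label{eq:HB}
H_{\beta\eta}=0,\qquad
H_{\beta\beta}=\sum_iq_ir_i^2V_i\,x_ix_i^T,\qquad
B_{\beta\beta}=\sum_iq_ir_i^2\sigma_i^2\,x_ix_i^T .
\end{equation}
Define
\[
W(\eta)=\{w\in\R^N:\text{ for some }\zeta\in\R^k,\ \ \zeta^TS_\eta\simeq w_iy^2\text{ for every }i\}.
\]
By \eqref{eq:tilt}, changing $\beta$ alters $S_\eta$ by an affine function of $y$. So $W(\eta)$ does not depend on $\beta$. It is a linear image of a subspace of $\R^k$, so $\dim W(\eta)\le k$.

\begin{lemma}[Quadratic tilts]
\label{lem:quad}
Suppose the model is valid. For every $v\in\R^d$ and every $(\beta,\eta)$ near $\omega_0$, the vector with entries $w_i=(v^Tx_i)^2r_i(\beta,\eta)^2$ belongs to $W(\eta)$. The corresponding $\zeta$ can be chosen to be smooth in $(\beta,\eta)$.
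\end{lemma}

\begin{proof}
Since $S_\beta$ has mean zero under $P_\varepsilon$ for every $\eta$, we have $\beta(\varepsilon)=\beta$. Also $\eta'(0)=I_{\eta\eta}^{-1}\sum_iq_i\E_i[a_iS_\eta]$, where $I_{\eta\eta}$ is the corresponding block of $I_q$. Put $v_\varepsilon=H_{\beta\beta}^{-1}c$. By \eqref{eq:HB}, the sandwich variance minus the model-based variance is
\[
\Delta(\varepsilon)=\sum_iq_i\,(v_\varepsilon^Tx_i)^2\,r_i(\beta,\eta(\varepsilon))^2\,\big\{\sigma_i^2(\varepsilon)-V_i(\beta,\eta(\varepsilon))\big\}.
\]
Each term in braces vanishes at $\varepsilon=0$. Validity gives $\Delta\le0$ on both sides of $0$, and so $\Delta'(0)=0$. Define $w_i$ using $v=v_0=H_q^{-1}c$, and put
\begin{equation}
\label{eq:zeta}
\zeta=I_{\eta\eta}^{-1}\sum_iq_iw_i\nabla_\eta V_i .
\end{equation}
Then $0=\Delta'(0)=\sum_iq_i\E_i[a_i\{w_i(Y-\mu_i)^2-\zeta^TS_\eta\}]$. By \eqref{eq:F}, $w\in W(\eta)$.

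As $q$ varies, Lemma~\ref{lem:design} and homogeneity show that this holds for $v$ in an open set. The vector $w$ is polynomial in $v$ and $W(\eta)$ is a linear space, so it holds for all $v$. Finally, suppose $\zeta^TS_\eta\simeq w_iy^2$ for all $i$. Multiply by $S_\eta$ and take expectations, using $\E_iS_\eta=\E_i[YS_\eta]=0$. This gives \eqref{eq:zeta} for any fixed $q$, which proves smoothness.
\end{proof}

The following device is classical in characterization problems \citep{KaganLinnikRao1973}.

\begin{lemma}
\label{lem:ridge}
Suppose $\sum_l\lambda_l\phi_l(x_l^T\beta)=0$ for $\beta$ in an open set, where each $\phi_l$ is real-analytic on $\R$. If $\lambda_i\ne0$, then the derivative of $\phi_i$ of order $N-1$ is identically zero.
\end{lemma}

\begin{proof}
For each $l\ne i$, differentiate once in a direction orthogonal to $x_l$ but not to $x_i$. Only the $i$th term survives.
\end{proof}

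We now come to the main step, a characterization of the Normal distribution. Let $\rho$ be a probability measure whose support has at least three points and has a convex hull with interior $\mathcal M$. Assume $\bar\tau=\sup\{\tau:\int e^{\tau y^2}d\rho<\infty\}>0$. For $\tau<\bar\tau$, the function
\[
b(\theta,\tau)=\log\int e^{\theta y+\tau y^2}\,d\rho(y)
\]
is finite for all real $\theta$, and $b_\theta(\cdot,\tau)$ increases from $\R$ onto $\mathcal M$ \citep[Theorem 3.6]{Brown1986}. Subscripts denote partial derivatives. Let $\theta(\mu,\tau)$ be the inverse function, and set
\[
V(\mu,\tau)=b_{\theta\theta}(\theta(\mu,\tau),\tau),\qquad
R(t,\tau)=g(t)^2/V(G(t),\tau)^2 .
\]
All of these functions are jointly real-analytic.

\begin{lemma}[Characterization of the Normal distribution]
\label{lem:normal}
Suppose there is an integer $D$ such that $\partial_t^DR(\cdot,\tau)\equiv0$ for uncountably many $\tau<\bar\tau$. Then $\rho$ is Normal.
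\end{lemma}

\begin{proof}
By analyticity in $\tau$, the function $R(\cdot,\tau)$ is a polynomial of degree less than $D$ for \emph{every} $\tau<\bar\tau$.

\emph{Step 1: $g^2$ is a polynomial.} For $\lambda>0$, let $m_\lambda(z)$ be the mean of the distribution proportional to $e^{-\lambda(y-z)^2}d\rho(y)$. It increases in $z$, with inverse $z_\lambda(\mu)=\theta(\mu,-\lambda)/(2\lambda)$. Therefore
\[
\frac{d}{dt}z_\lambda(G(t))=\sqrt{p_\lambda(t)},\qquad p_\lambda(t)=\frac{R(t,-\lambda)}{4\lambda^2}.
\]
Suppose $z$ has a unique nearest point in the support, at distance $\delta$. Then $m_\lambda(z)$ tends to that point as $\lambda\to\infty$. This is because the mass and first moment outside $\{|y-z|\le\delta+2\epsilon\}$ are exponentially small relative to the mass of $\{|y-z|\le\delta+\epsilon\}$. In particular, if $y_1<\mu<y_2$ with $y_1,y_2$ in the support, then
\begin{equation}
\label{eq:squeeze}
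y_1<z_\lambda(\mu)<y_2\qquad\text{for all large }\lambda .
\end{equation}
So $\int_0^1\sqrt{p_\lambda}\,dt$ stays bounded. The functional $p\mapsto\int_0^1\sqrt{|p|}\,dt$ is continuous, homogeneous, and positive on nonzero polynomials of degree less than $D$. Hence the coefficients of $p_\lambda$ stay bounded. Along a subsequence, $p_\lambda$ converges to a polynomial $p$, and $z_\lambda(G(t))$ converges to a function $C(t)$ with $C'=\sqrt p$.

Suppose the support has a gap $(y_1,y_2)$, with both endpoints in the support. For $z$ in the left or right half of the gap, $m_\lambda(z)$ tends to $y_1$ or $y_2$, respectively. Thus $z_\lambda(\mu)\to(y_1+y_2)/2$ for every $\mu$ in the gap. Then $p$ vanishes on an interval, so $p\equiv0$ and $C\equiv(y_1+y_2)/2$. But there is a third support point, say $y_3>y_2$. Applying \eqref{eq:squeeze} to $\mu\in(y_2,y_3)$ gives $C\ge y_2$, a contradiction.

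The support is therefore an interval, and \eqref{eq:squeeze} gives $C=G$. Hence $\Gamma=g^2$ equals the polynomial $p$. We also see that $2\lambda V(\mu,-\lambda)\to1$ along the subsequence.

\emph{Step 2: the variance is a polynomial in $t$ which divides $\Gamma$.} We have $b_\tau=b_{\theta\theta}+b_\theta^2$ and $b_{\theta\theta\theta}=VV_\mu$. Hence $\theta_\tau=-b_{\theta\tau}/b_{\theta\theta}=-V_\mu-2\mu$. Since $\theta_\mu=1/V$,
\begin{equation}
\label{eq:pde}
(1/V)_\tau=-V_{\mu\mu}-2 .
\end{equation}
Put $U(t,\tau)=V(G(t),\tau)$ and $L=\Gamma/U$, so that $R=\Gamma/U^2$. In these terms \eqref{eq:pde} reads
\begin{equation}
\label{eq:pde2}
U_{tt}-\frac{\Gamma'}{2\Gamma}\,U_t=-L_\tau-2\Gamma .
\end{equation}
Dividing by $U$ and using $R_\tau=2L_\tau/U$ gives
\[
2L=-\frac{R_\tau}{2}-\frac{U_{tt}}{U}+\frac{\Gamma'}{2\Gamma}\,\frac{U_t}{U}.
\]
Here $R_\tau$ is a polynomial in $t$. The ratios $U_t/U$ and $U_{tt}/U$ are rational in $t$, because $U^2=\Gamma/R$ is. So $L$ is rational in $t$. As $L^2=\Gamma R$, it is a polynomial of degree less than $D$, for every $\tau$. Consequently $U=\Gamma/L$ is rational, and the right side of \eqref{eq:pde2} is a polynomial.

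Suppose $U$ has a complex pole $t_0$ with leading term $\gamma(t-t_0)^{-j}$, and let $l\ge0$ be the order to which $\Gamma$ vanishes there. The left side of \eqref{eq:pde2} then has leading term $\gamma j(j+1+l/2)(t-t_0)^{-j-2}$, which is impossible. Thus $U(\cdot,\tau)$ is a polynomial, and it divides $\Gamma$.

\emph{Step 3: the variance does not depend on the mean.} Up to scale, $\Gamma$ has finitely many divisors. Continuity in $\tau$ then gives $V(\mu,\tau)=h(\tau)V_0(\mu)$, where $V_0=V(\cdot,0)$. By the end of Step 1, $h$ is not constant. Equation \eqref{eq:pde} becomes
\[
h'/h^2=h\,V_0V_0''+2V_0 .
\]
Comparing two values of $\tau$ with different $h$ shows that $V_0V_0''$ is constant, and then that $V_0$ is constant. So $b(\cdot,0)$ is quadratic and $\rho$ is Normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $v$ with $v^Tx_i\ne0$ for all $i$. Let $\zeta(\eta)$ be the smooth vector field which Lemma~\ref{lem:quad} gives at $\beta=\beta_0$. Let $\eta_s$, $|s|<s_0$, be its integral curve through $\eta_0$. Then
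\[
\log f_i(y\mid\beta_0,\eta_s)\simeq\log f_i(y\mid\omega_0)+\tau_i(s)\,y^2,\qquad
\tau_i(s)=\int_0^s(v^Tx_i)^2r_i(\beta_0,\eta_u)^2\,du .
\]
Each $\tau_i$ is strictly increasing. Write $\rho_i$ for the distribution $f_i(\cdot\mid\omega_0)$. Since the left side is a log-density, $\int e^{\tau y^2}d\rho_i<\infty$ whenever $\tau<\tau_i(s)$ for some $s$. This proves the tail assertion.

Let $R_i$ be the function $R$ built from $\rho_i$. Then $r_i(\beta,\eta_s)^2=R_i(x_i^T\beta,\tau_i(s))$. By Lemma~\ref{lem:quad}, for all $u\in\R^d$ and all $\beta$ near $\beta_0$,
\begin{equation}
\label{eq:inW}
\big((u^Tx_i)^2R_i(x_i^T\beta,\tau_i(s))\big)_{i=1}^N\in W(\eta_s).
\end{equation}
Suppose the unit vector $e_i$ is not in $W(\eta_s)$. Then some $\lambda$ orthogonal to $W(\eta_s)$ has $\lambda_i\ne0$. Taking $u=v$ in \eqref{eq:inW} and applying Lemma~\ref{lem:ridge} gives $\partial_t^{N-1}R_i(\cdot,\tau_i(s))\equiv0$. For $i\notin\N$, Lemma~\ref{lem:normal} shows that this happens for at most countably many $s$. We can therefore fix $s$ such that $e_i\in W(\eta_s)$ for every $i\notin\N$.

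For $i\in\N$, the function $R_i(t,\tau_i(s))$ is a positive constant times $g(t)^2$. By \eqref{eq:inW}, the projection of $W(\eta_s)$ on the coordinates $\N$ has dimension at least $\dim\W_\N$. The kernel of this projection has dimension $N-|\N|$. Since $k\ge\dim W(\eta_s)$, we obtain \eqref{eq:bound}.
\end{proof}

\begin{remark}
\label{rem:mix}
The failure of a mixture model can be produced by heterogeneity alone. Suppose each $f_i$ is a Binomial or Poisson mixture whose random mean $\Lambda$ has no atoms. This is so for the Beta-Binomial, the negative Binomial, and Mixture Link with $J\ge2$. Restrict the perturbations to $a_i=\E_i[\alpha_i(\Lambda)\mid Y]$, where $\alpha_i$ is bounded and orthogonal to $1$ and $\Lambda$. Then $P_\varepsilon$ is again a Binomial or Poisson mixture, and \eqref{eq:F} still holds. Indeed, after an affine function is subtracted from $\phi$, the expectation $\E[\phi(Y)\mid\Lambda=u]$ vanishes for uncountably many $u$. It is a polynomial in $u$, or $e^{-u}$ times a power series, so $\phi=0$. Theorem~\ref{thm:main}(a) thus remains true when validity is demanded only under mixtures.
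\end{remark}

\section{Probability-Valued Means}
\label{sec:prob}

When $\mathcal M=(0,1)$, no outcome distribution is Normal, and \eqref{eq:bound} gives $k\ge N$. The Beta-Binomial and Random-Clumped Binomial models with one dispersion parameter thus fail when $N>1$. Mixture Link Binomial with $J$ components has $k=J$, and is smooth wherever no $\mu_i$ equals a sum of mixing proportions. It fails when $N>J$.

To attain the bound, we use quadratic exponential families, as in \citet{GMT1984}. The construction works for any outcome space. Choose $h_i>0$ with $\int e^{\tau y^2}h_i\,d\nu_i<\infty$ for all $\tau$. For example, multiply a positive integrable function by $e^{-y^4}$. Let
\begin{equation}
\label{eq:quadexp}
f_i(y\mid\beta,\tau)\propto h_i(y)\exp(\theta_iy+\tau_iy^2),\qquad\tau\in\R^N,
\end{equation}
where $\theta_i$ is determined by the requirement that the mean be $G(x_i^T\beta)$.

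\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c) when no $\nu_i$ is equivalent to Lebesgue measure]
The set $\N$ is empty, so $k\ge N$. Model \eqref{eq:quadexp} is regular, has $k=N$, and satisfies \eqref{eq:tilt}. At $x_i$, its score for $\tau_i$ is $(y-\mu_i)^2-V_i$ plus a multiple of $y-\mu_i$. At the true $\beta$, the expected score equations therefore give $V_i=\sigma_i^2$. Then \eqref{eq:HB} gives $B_{\beta\beta}=H_{\beta\beta}$, and the model is valid.

Now take any distribution as in (c). At each $x_i$, its expectation of $(Y,Y^2)$ is interior to the convex support of that statistic. Exactly one pair $(\theta_i,\tau_i)$ matches these two moments, and it maximizes the $i$th term of the expected log-likelihood \citep[Theorem 3.6]{Brown1986}. These pairs belong to the model because the mean is correct. They give the unique maximizer.
\end{proof}

At this maximizer, $H_{\beta\beta}=\sum_iq_ig(x_i^T\beta)^2x_ix_i^T/\sigma_i^2$, so the model also attains the efficiency bound of \citet{Chamberlain1987}.

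For proportions out of $m$ trials, take $h_i(y)=\binom m{my}$. Then \eqref{eq:quadexp} is the multiplicative Binomial of \citet{Altham1978}. For $\tau\ge0$ it is a Binomial mixture, since $e^{\tau y^2}=\E e^{\sqrt{2\tau}Zy}$ for a standard Normal $Z$. By Carath\'eodory's theorem, $m+1$ components suffice. So for overdispersed proportions, the optimal fit is itself a finite mixture whose mean is linked to the regression.

With continuous covariates, exact validity is impossible by Corollary~\ref{cor:cont}. The same family gives approximate validity, with no smoothness assumption on the heterogeneity.

\begin{proposition}
\label{prop:cells}
Let $X$ be bounded with $\E[XX^T]$ nonsingular. Partition its range into $k$ cells of positive probability and diameter at most $\delta$. Fit the multiplicative Binomial with one $\tau_j$ per cell. Suppose that $Y$ given $X$ is any Binomial mixture with mean $G(X^T\beta_0)$, and that $P(0<Y<1)>0$ on each cell. Then the expected log-likelihood has a unique maximizer. There $\beta=\beta_0$, $H_{\beta\eta}=0$, and
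\[
\|B_{\beta\beta}-H_{\beta\beta}\|\le C\delta,\qquad H_{\beta\beta}\succeq C^{-1}\E[XX^T],
\]
where $C$ depends only on $m$, $G$ and bounds for $|X|$ and $|\beta_0|$.
\end{proposition}

\begin{proof}
For fixed $\tau$, the model is a linear exponential family, so the unique maximizer in $\beta$ is $\beta_0$. At $\beta_0$, the derivative in $\tau_j$ is $\E[1_j\{\sigma^2(X)-V(\mu,\tau_j)\}]$, where $1_j$ indicates the cell and $\mu=G(X^T\beta_0)$. The derivative $V_\tau$ is the residual variance of $Y^2$ after linear regression on $Y$, and is positive. Also $V(\mu,0)=\mu(1-\mu)/m\le\sigma^2(X)$. As $\tau\to\infty$, the distribution concentrates on $\{0,1\}$ and $V\to\mu(1-\mu)$. So the derivative has a unique root $\tau_j\ge0$, and this root is the maximizer.

For $\tau\ge0$ we have $\mu(1-\mu)/m\le V\le1/4$, which gives the bound on $H_{\beta\beta}$. Also $|V_\mu|=|\E(Y-\mu)^3|/V\le1$, where the moment is taken under the model. Hence $M_j(x)=xx^Tg(x^T\beta_0)^2/V(G(x^T\beta_0),\tau_j)^2$ is Lipschitz, uniformly in $\tau_j$. For any point $x_j$ in the $j$th cell, the score equations give
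\[
B_{\beta\beta}-H_{\beta\beta}=\sum_j\E\big[1_j\{M_j(X)-M_j(x_j)\}\{\sigma^2(X)-V(\mu,\tau_j)\}\big],
\]
which has norm at most $C\delta$.
\end{proof}

With an intercept and $d-1$ continuous covariates, the relative error in the reported variance is thus $O(k^{-1/(d-1)})$, uniformly over the mixing distributions.

\section{Positive Means}
\label{sec:pos}

When $\mathcal M=(0,\infty)$, the minimum is again $N$. For counts it is attained by \eqref{eq:quadexp} with $h_i(y)=e^{-y^3}$. In contrast to the Binomial case, a mixture model cannot attain it, or be valid at all.

\begin{corollary}
No regular model consisting of Poisson mixtures is valid. This holds for every number of parameters and every design, including the estimation of a single mean.
\end{corollary}

\begin{proof}
The mixing distribution gives positive mass $\pi$ to some interval $[u_1,u_2]\subset(0,\infty)$. Hence $f_i(y)\ge\pi e^{-u_2}u_1^y/y!$, and $\sum_ye^{\tau y^2}f_i(y)=\infty$ for all $\tau>0$. This contradicts Theorem~\ref{thm:main}(a).
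\end{proof}

The corollary covers negative Binomial and zero-inflated models, finite Poisson mixtures, and Mixture Link Poisson for every $J$. In these families the derivatives of $\log f_i$ grow at most polynomially in $y$ and the tails decay at least geometrically, so (R1) holds. Remark~\ref{rem:redundant} deals with (R2).

\begin{remark}
The hospital stay data analyzed by \citet{Raim2016} have four binary covariates and $N=16$ patterns. Their selected model has eight dispersion parameters. A valid likelihood for that design needs sixteen, and it cannot be a Poisson mixture.
\end{remark}

\section{Real-Valued Means}
\label{sec:real}

When $\mathcal M=\R$, a Normal working model is available, and parameters can be shared across covariate values.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c) when every $\nu_i$ is Lebesgue measure]
The right side of \eqref{eq:bound} is at least $\dim\W$. For the converse, take $f_i=\mathrm N(G(x_i^T\beta),V_i)$, where $(V_1,\dots,V_N)$ ranges over the nonempty cone $\W\cap(0,\infty)^N$. This model is regular, has $k=\dim\W$, and satisfies \eqref{eq:tilt}.

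For any fixed variances, the true $\beta$ uniquely maximizes the expected log-likelihood. It remains to minimize $\sum_iq_i(\log V_i+\sigma_i^2/V_i)$. This function tends to infinity at the boundary of the cone and at infinity, so a minimizer exists. At any stationary point,
\[
\sum_iq_iw_i(\sigma_i^2-V_i)/V_i^2=0\qquad\text{for all }w\in\W .
\]
Taking $w_i=(v^Tx_i)^2g(x_i^T\beta)^2$ and using \eqref{eq:HB} gives $v^T(B_{\beta\beta}-H_{\beta\beta})v=0$ for all $v$. This proves both validity and (c).
\end{proof}

For the identity link, the variances just constructed are $V_i=x_i^TAx_i$. These are the variances of a regression with random coefficients \citep{HildrethHouck1968}. The argument extends to arbitrary covariates and to clusters. Let $Y_i\in\R^{m_i}$ have the $m_i\times d$ covariate matrix $X_i$, and use the linear mixed model \citep{LairdWare1982}
\begin{equation}
\label{eq:lmm}
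Y_i\mid X_i\sim\mathrm N(X_i\beta,\Sigma_\alpha(X_i)),\qquad\Sigma_\alpha(X)=\sigma^2I+XAX^T,\qquad\alpha=(\sigma^2,A).
\end{equation}
Here $A$ ranges over all positive semidefinite matrices. The variance $\sigma^2$ ranges over a closed set of positive numbers bounded away from zero. If that set is a single point, then $k=d(d+1)/2$.

\begin{theorem}
\label{thm:lmm}
\begin{itemize}
\item[(a)] For any data, let $(\hat\beta,\hat\alpha)$ be a local maximizer of the likelihood \eqref{eq:lmm}. With $\hat\Sigma_i=\Sigma_{\hat\alpha}(X_i)$ and $\hat e_i=Y_i-X_i\hat\beta$, put
\[
\hat H=\sum_iX_i^T\hat\Sigma_i^{-1}X_i,\qquad
\hat B=\sum_iX_i^T\hat\Sigma_i^{-1}\hat e_i\hat e_i^T\hat\Sigma_i^{-1}X_i .
\]
Then $\hat B\preceq\hat H$, with equality if $\hat A$ is nonsingular. So when $\hat H$ is invertible, the model-based covariance $\hat H^{-1}$ dominates the cluster-robust sandwich $\hat H^{-1}\hat B\hat H^{-1}$, and equals it if $\hat A$ is nonsingular.

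\item[(b)] Let $n$ clusters be independent and identically distributed, with $m_i$ and $X_i$ bounded and $\E[X^TX]$ nonsingular. Suppose $e=Y-X\beta_0$ satisfies $\E[e\mid X]=0$ and $\E|e|^2<\infty$. Suppose that all minimizers of
\[
F(\alpha)=\E[\log\det\Sigma_\alpha+e^T\Sigma_\alpha^{-1}e]
\]
give the same function $\Sigma(X)$ almost surely. Put $H=\E[X^T\Sigma^{-1}X]$ and $B=\E[X^T\Sigma^{-1}ee^T\Sigma^{-1}X]$. Then $B\preceq H$, with equality if some minimizer has $A$ nonsingular. The maximum likelihood estimator satisfies $\hat H/n\to H$ in probability and
\[
\sqrt n(\hat\beta-\beta_0)\ \rightsquigarrow\ \mathrm N(0,H^{-1}BH^{-1}).
\]
Give $\beta$ a bounded continuous prior density which is positive at $\beta_0$, and give $\alpha$ an independent proper prior of full support. Then the total variation distance between the posterior of $\beta$ and $\mathrm N(\hat\beta,(nH)^{-1})$ tends to zero in probability.
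\end{itemize}
\end{theorem}

It follows from (b) that Wald intervals and equal-tailed credible intervals have at least nominal limiting coverage. The coverage is exact when the limiting $A$ is nonsingular. The true conditional covariance of $Y$ need not resemble \eqref{eq:lmm}.

\begin{proof}
The derivative of the log-likelihood along $\hat A+\varepsilon vv^T$ is $\frac12v^T(\hat B-\hat H)v$. Positive $\varepsilon$ is always allowed, so this derivative is at most zero. If $\hat A$ is nonsingular, negative $\varepsilon$ is also allowed, so it equals zero. This proves (a). The same computation for $F$ gives the comparison of $B$ and $H$ in (b). The limit statements are proved in the Appendix.
\end{proof}

\begin{remark}
\label{rem:generic}
The uniqueness condition in (b) is generic. Starting from any distribution, add $Xb+u$ to $Y$, where $b$ and $u$ are independent centered noises with covariances $\Delta\succ0$ and $\delta I$. The criterion becomes
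\[
F(\alpha)+\tr\big(\Delta\,\E[X^T\Sigma_\alpha^{-1}X]\big)+\delta\,\E\tr\Sigma_\alpha^{-1}.
\]
Its minimum is concave in $(\Delta,\delta)$, and hence differentiable almost everywhere. At a point of differentiability, any two minimizers share the values of $\E[X^T\Sigma_\alpha^{-1}X]$ and $\E\tr\Sigma_\alpha^{-1}$. As $\Sigma_\alpha$ is linear in $\alpha$, this gives $\E\tr[(\Sigma_1^{-1}-\Sigma_2^{-1})(\Sigma_1-\Sigma_2)]=0$. The trace is negative unless $\Sigma_1=\Sigma_2$. So uniqueness holds for almost every $(\Delta,\delta)$.
\end{remark}

\begin{remark}
The score equation for $A$ is standard, and its link with the information matrix equality goes back to \citet{Chesher1984}. We have not seen its consequence for coverage stated. It supports the advice of \citet{Barr2013} to include all random slopes, although \eqref{eq:lmm} attaches one to every regressor, including those constant within clusters. It also shows that comparing classical and robust standard errors cannot detect misspecification of \eqref{eq:lmm} at an interior fit. The agreement is with the uncorrected sandwich, so its small-sample bias is inherited.
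\end{remark}

\section{Conclusions}
\label{sec:concl}

We have determined how large a parametric likelihood must be if its intervals for a mean regression are to survive arbitrary overdispersion. For proportions and counts, dispersion has to be modeled separately at every covariate pattern. Finite Binomial mixtures with a linked mean can do this, whereas parametric families of Poisson mixtures cannot. The Normal linear model is the main exception. There the score equations for random coefficients enforce exactly the identities on which the standard errors depend, so a model of fixed size is enough.

The lower bound shows that coverage falls strictly below the nominal level under some distribution, but it does not say by how much. Proposition~\ref{prop:cells} shows that a well-chosen model can keep the shortfall small for proportions. The bound also concerns normalized likelihoods for a scalar outcome, with all parameters estimated jointly. It does not apply to plug-in corrections or general loss functions. Finding the corresponding minimum for vectors of correlated discrete outcomes would settle when a marginal likelihood can replace generalized estimating equations.

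\appendix
\section{Appendix: Large-Sample Theory for the Random Coefficient Model}

We complete the proof of Theorem~\ref{thm:lmm}(b). Let $F_n(\alpha)$ and $H_n(\alpha)$ be the sample versions of $F(\alpha)$ and $\E[X^T\Sigma_\alpha^{-1}X]$. Put $Z_n(\alpha)=n^{-1/2}\sum_iX_i^T\Sigma_\alpha(X_i)^{-1}e_i$ and $h=\sqrt n(\beta-\beta_0)$. Up to a constant, minus twice the log-likelihood is
\begin{equation}
\label{eq:ll}
nF_n(\alpha)-2h^TZ_n(\alpha)+h^TH_n(\alpha)h .
\end{equation}

\paragraph{Reduction to a compact set.}
For every $\beta$, \eqref{eq:ll} is at least $\sum_i\log\det\Sigma_\alpha(X_i)$. If $s_0$ is the lower bound on $\sigma^2$, then
\[
\log\det\Sigma_\alpha(X_i)\ge(m_i-1)\log s_0+\log\{\sigma^2+\tr(X_iAX_i^T)/m_i\}.
\]
Each $\tr(X_iAX_i^T)$ is at most a fixed multiple of $\tr A$. With probability tending to one, their average is at least a fixed positive multiple of $\tr A$, simultaneously for all $A$. A fixed fraction of them are then comparable to $\tr A$. Hence $n^{-1}\sum_i\log\det\Sigma_\alpha(X_i)$ tends to infinity with $|\alpha|$, uniformly on this event. The same argument applies to $F$, so its minimizers form a nonempty compact set $\mathcal A$. Let $F_*=\min F$. There is a compact $K\supset\mathcal A$ outside which \eqref{eq:ll} exceeds $n(F_*+2)$ for all $\beta$, with probability tending to one.

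\paragraph{Maximum likelihood.}
On $K$, the matrix $\Sigma_\alpha^{-1}$ is bounded, uniformly positive definite and Lipschitz in $\alpha$. So $F_n$ and $H_n$ converge uniformly in probability. The centered process $Z_n$ is bounded in probability and asymptotically equicontinuous \citep[Example 19.7]{Vaart1998}. By assumption, $Z_n$ takes a common value $Z_n^*$ on $\mathcal A$, and $Z_n^*\rightsquigarrow\mathrm N(0,B)$.

Minimizing \eqref{eq:ll} in $h$ leaves $nF_n(\alpha)+O_P(1)$, uniformly on $K$. Therefore the distance from $\hat\alpha$ to $\mathcal A$ tends to zero in probability. It follows that $\hat H/n\to H$ and
\[
\sqrt n(\hat\beta-\beta_0)=H_n(\hat\alpha)^{-1}Z_n(\hat\alpha)=H^{-1}Z_n^*+o_P(1).
\]

\paragraph{The posterior.}
The prior density of $\beta$ is bounded, continuous and positive at $\beta_0$. Hence, uniformly in $\alpha\in K$, the conditional posterior of $h$ is within $o_P(1)$ of $\mathrm N(H_n(\alpha)^{-1}Z_n(\alpha),H_n(\alpha)^{-1})$ in total variation. Also uniformly on $K$, the likelihood integrated over $\beta$ is $n^{-d/2}\exp\{-nF_n(\alpha)/2+O_P(1)\}$.

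The prior of $\alpha$ charges every neighborhood of $\mathcal A$. So the normalizing constant exceeds $\exp\{-n(F_*+1)/2\}$ with probability tending to one, and the complement of $K$ has vanishing posterior mass. Uniform convergence of $F_n$ then shows that the posterior of $\alpha$ concentrates on any neighborhood of $\mathcal A$. Shrinking that neighborhood and using equicontinuity, the posterior of $h$ is within $o_P(1)$ of $\mathrm N(H^{-1}Z_n^*,H^{-1})$. Combined with the expansion of $\hat\beta$, this completes the proof. \qed

\end{document}
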